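\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ABxe}{(\mathbf{A^B})^{x_1,\dots,x_n}_{e_1,\dots,e_n}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\: :\:}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}

\title[Filtered Boolean powers of finite algebras]{Ample generics for filtered Boolean powers of arbitrary finite algebras}
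\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be any finite algebra, and let $\D$ be its Boolean power by the countable atomless Boolean algebra, filtered at finitely many (possibly no) idempotents. We prove that $\Aut\D$ has ample generics, and hence the small index property, automatic continuity, uncountable strong cofinality and the Bergman property. Mayr and Ru\v{s}kuc proved this for simple Mal'cev algebras; we remove both hypotheses. The main tool is a second algebra on the universe of $\A$, whose finite subpowers classify the orbits of $\Aut\D$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to show that the automorphism group of a filtered Boolean power of a finite algebra by the countable atomless Boolean algebra always has ample generics. No assumption is made on the finite algebra: it may be any finite group, ring, semigroup or lattice, for instance. We begin with the definitions, the earlier work and the statements of our two theorems.

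Let $\A$ be a finite algebra with universe $A$, and let $\B$ be the countable atomless Boolean algebra, whose Stone space is the Cantor space $2^\omega$. The \emph{Boolean power} $\A^\B$ consists of the continuous maps from $2^\omega$ to the discrete set $A$, with pointwise operations. An element $e\in A$ is an \emph{idempotent} if $\{e\}$ is a subuniverse. Given $n\geq0$, distinct points $x_1,\dots,x_n\in2^\omega$ and idempotents $e_1,\dots,e_n$, the \emph{filtered Boolean power} $\D:=\ABxe$ is the subalgebra with universe
\[ D:=\{f\in A^\B\st f(x_1)=e_1,\dots,f(x_n)=e_n\}. \]
The construction goes back to Arens and Kaplansky~\cite{AK}, and the notation is that of Mayr and Ru\v{s}kuc~\cite{MR1}. By results of Macintyre and Rosenstein~\cite{MaRo}, $\D$ is $\omega$-categorical; see \cite[Theorem~3.9]{MR1}.

For $\A$ simple, non-abelian and Mal'cev, $\Aut\D$ is described in~\cite{MR1} as a semidirect product, one factor of which is a group of homeomorphisms of $2^\omega$. In general, automorphisms of $\D$ need not induce homeomorphisms at all. In place of a description of the group, our first theorem describes its orbits. We view $a\in D^m$ as a map $2^\omega\to A^m$ and write $\im a$ for its image.

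\begin{thm}\label{thm:dual}
Let $\A$ be a finite algebra and $\D:=\ABxe$. There is an algebra $\A^*$ with universe $A$, having $e_1,\dots,e_n$ as constants, with the following properties.
\begin{enumerate}
\item\label{it:orbits} Tuples $a,b\in D^m$ lie in the same orbit of $\Aut\D$ if and only if $\im a$ and $\im b$ generate the same subalgebra of $(\A^*)^m$. Every non-empty subalgebra arises in this way.
\item\label{it:terms} For every term $f(\bar y)$ of $\A^*$ there are terms $t,u_1,\dots,u_l$ such that $\A^*$ satisfies
\begin{equation}\label{eq:S}
t\bigl(u_1(\bar y,v),\dots,u_l(\bar y,v)\bigr)\approx v,\qquad u_j(\bar y,f(\bar y))\approx\xi_j\quad(j\leq l),
\end{equation}
where each $\xi_j$ is one of the variables $\bar y$ or one of $e_1,\dots,e_n$.
\end{enumerate}
\end{thm}

We call $\A^*$ the \emph{dual algebra}. Theorem~\ref{thm:dual} is proved in Section~\ref{sec:dual}.

\begin{exa}\label{exa:three}
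Let $n=0$. If $\A$ is the two-element Boolean algebra, then $\Aut\D\cong\Homeo2^\omega$ and the term operations of $\A^*$ are the projections. If $\A$ has no operations, then $\Aut\D$ is a symmetric group and every operation on $A$ is a term operation of $\A^*$. If $\A=(\Z_p,+)$ for a prime $p$, then $\Aut\D$ is a general linear group and $\A^*$ is term equivalent to a vector space.
\end{exa}

We turn to properties of $G:=\Aut\D$ as a Polish group under pointwise convergence. It has \emph{ample generics} if, for each $r\geq1$, simultaneous conjugation has a comeager orbit on $G^r$. It has the \emph{small index property} (SIP) if all subgroups of index below $2^{\aleph_0}$ are open, and \emph{automatic continuity} if all homomorphisms from $G$ to separable topological groups are continuous. It has \emph{uncountable strong cofinality} if every chain $U_1\subseteq U_2\subseteq\cdots$ of symmetric subsets with $U_iU_i\subseteq U_{i+1}$ and union $G$ reaches $G$. This implies the \emph{Bergman property}, that every Cayley graph of $G$ has finite diameter. For automorphism groups of $\omega$-categorical structures, ample generics imply all the other properties, by Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS} and Kechris and Rosendal~\cite[Section~6]{KR}.

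For $\Homeo2^\omega$, the SIP is due to Truss~\cite{Tr}, uncountable strong cofinality to Droste and G\"obel~\cite{DG}, and ample generics to Kwiatkowska~\cite{Kw}. Bryant and Evans~\cite{BE} obtained the SIP for $(\A^\B)^x_1$ with $\A$ a finite simple non-abelian group. Mayr and Ru\v{s}kuc proved the SIP and uncountable strong cofinality for all finite simple non-abelian Mal'cev algebras \cite[Theorem~1.2]{MR1}. They later obtained ample generics for all finite simple Mal'cev algebras \cite[Theorem~1.1]{MR2}, which is the strongest earlier result known to us. Our second and main theorem shows that neither simplicity nor a Mal'cev term is needed.

\begin{thm}\label{thm:main}
Let $\A$ be any finite algebra, let $e_1,\dots,e_n$ $(n\geq0)$ be idempotents of $\A$, and let $x_1,\dots,x_n$ be distinct points of $2^\omega$. Then
\begin{enumerate}
\item\label{it:ample} $\Aut\ABxe$ has ample generics;
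\item\label{it:cons} $\Aut\ABxe$ has the SIP, automatic continuity, uncountable strong cofinality and the Bergman property.
\end{enumerate}
\end{thm}

Part~\eqref{it:cons} follows from~\eqref{it:ample} as explained above. The proof applies without change if $\A$ also has relations, interpreted pointwise in $\D$. So it covers Boolean powers of finite graphs and posets as well.

In Section~\ref{sec:tilings} we reduce Theorem~\ref{thm:main} to a statement about subshifts over a free group whose alphabets are finite algebras in the variety generated by $\A^*$. This is an algebraic form of Doucha's characterization of generic Cantor actions by projectively isolated subshifts~\cite{Do}. The statement is proved by induction, one minimal congruence at a time. Section~\ref{sec:min} shows that the identities~\eqref{eq:S} leave three cases, which resemble the three algebras of Example~\ref{exa:three}. They are treated in Sections~\ref{sec:sa} and~\ref{sec:rest}.

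Theorem~\ref{thm:main}\eqref{it:ample} extends neither to infinite algebras nor to filtering at larger subalgebras.

\begin{exa}
(a) Let $\A:=(\Z,\min,x+1)$. The automorphisms of $\A^\B$ sending the constant $0$ to $1$, and those sending it to $-1$, form non-empty open sets. If $g$ is in the first set, then each $f$ satisfies $g^j(f)>f$ for all large $j$. If $g$ is in the second, then $g^j(f)<f$ for all large $j$. So no conjugacy class is dense.

(b) Consider the ring of continuous $f\colon2^\omega\to\mathbb{F}_{16}$ with $f(x_1)\in\mathbb{F}_4$. It has exactly one maximal ideal with residue field $\mathbb{F}_4$, and the Frobenius map acts non-trivially on this field. Its automorphism group therefore has an open subgroup of index $2$, and again no conjugacy class is dense.
\end{exa}

\section{Preliminaries}

Here we fix notation and state the results that we use from the literature.

\subsection{Notation}
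We refer to~\cite{BS} for general algebra. All algebras are non-empty, and \emph{epimorphism} means surjective homomorphism. Apart from $\A$, $\A^*$, $\B$ and $\D$, algebras are written like their universes. The equality congruence is denoted by $0$. A map $f$ is \emph{a function of} a map $g$ if $\ker g\subseteq\ker f$.

\subsection{Comeager orbits}
The following criterion is due to Rosendal.

\begin{lem}[{\cite[Section~3]{BMT}}]\label{lem:Ros}
Let a Polish group $G$ act continuously and topologically transitively on a Polish space. Suppose that for every open $V\ni1$ and every non-empty open $U$ there is a non-empty open $U'\subseteq U$ such that $VW_1\cap W_2\neq\emptyset$ for all non-empty open $W_1,W_2\subseteq U'$. Then there is a comeager orbit.
\end{lem}

\subsection{Free groups}
Throughout, $\Phi$ is a free group of finite rank $r\geq1$, and $S$ consists of a basis and its inverses. We identify $\Phi$ with its Cayley tree, which has edges $\{w,ws\}$ for $s\in S$.

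\begin{lem}[{\cite[Section~I.3.3]{Se}}]\label{lem:Serre}
Let $\Gamma\leq\Phi$ preserve a non-empty subtree $\Theta$ and have finitely many orbits on it. Then the vertices of $\Theta$ are partitioned by the translates $\gamma\Theta_0$ $(\gamma\in\Gamma)$ of a finite subtree $\Theta_0$. Contracting these translates gives the Cayley tree of $\Gamma$ with respect to a finite free basis.
\end{lem}

\begin{lem}[M.~Hall~\cite{Ha}]\label{lem:Hall}
Every finitely generated subgroup of the direct product of $\Phi$ with a finite group is an intersection of subgroups of finite index.
\end{lem}

Hall's theorem concerns $\Phi$ itself. The version above follows because such a subgroup is a finite union of cosets of a finitely generated subgroup of $\Phi$, and so is closed in the profinite topology.

\subsection{Finite algebras}
We use the Galois connection between operations and relations in the following form.

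\begin{lem}[\cite{BKKR,Ge}]\label{lem:Galois}
Let $\mathcal R$ be a set of non-empty relations on a finite set. Suppose that it contains equality and is closed under products, non-empty intersections, projections and permutations of coordinates. If a non-empty relation is preserved by all operations preserving $\mathcal R$, then it belongs to $\mathcal R$.
\end{lem}

A congruence $\mu$ is \emph{strongly abelian} if, for every polynomial $f$, all $a_j\mathrel\mu b_j\mathrel\mu c_j$ and every $i$,
\begin{equation}\label{eq:SA}
f(\bar a)=f(\bar b)\ \Rightarrow\ f(c_1,\dots,a_i,\dots,c_m)=f(c_1,\dots,b_i,\dots,c_m).
\end{equation}

\begin{lem}[Hobby and McKenzie~\cite{HM}]\label{lem:TCT}
Let $\mu$ be a minimal congruence of a finite algebra that is not strongly abelian, and let $b\mathrel\mu b'$ with $b\neq b'$. There is a binary polynomial $f$ such that $f(b,b')=f(b',b)$, and this element differs from $f(b,b)$ or from $f(b',b')$.
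\end{lem}

\begin{proof}
By \cite[Theorems~2.8, 2.11]{HM}, a unary polynomial $p$ maps $b,b'$ to distinct elements of a $\langle0,\mu\rangle$-trace. By \cite[Theorems~5.5, 5.6]{HM}, some polynomial $q$ induces on this trace either a vector space addition or a two-element semilattice operation. Take $f(x,y):=q(p(x),p(y))$.
\end{proof}

The next lemma is a known case of the coordinatization of strongly abelian algebras (cf.~\cite{KKV}). We include a proof.

\begin{lem}\label{lem:band}
Let $U$ be a finite algebra with idempotent operations whose total congruence is strongly abelian. Then $U$ is a direct product of non-trivial algebras in each of which every operation is a projection.
\end{lem}

\begin{proof}
Let $t$ be an $m$-ary term operation. Write $a\sim_ib$ if exchanging $a$ for $b$ in place $i$ never changes the value of $t$. If $t(\bar a)=b=t(b,\dots,b)$, then $a_i\sim_ib$ by~\eqref{eq:SA}. If $a\sim_ib$ for all $i$, then $a=b$ by idempotence. So $U\to\prod_iU/{\sim_i}$ is a bijection, under which $t$ takes its $i$th coordinate from its $i$th argument. In particular $t$ depends on at most $|U|$ variables, and there are finitely many term operations up to fictitious variables.

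Both $t$ and $t'$ arise from $t(t'(x_{11},\dots,x_{1l}),\dots,t'(x_{m1},\dots,x_{ml}))$ by identifying variables. Hence all term operations arise by substituting variables in a single one. The decomposition given by that operation is as required, once trivial factors are dropped.
\end{proof}

\section{The dual algebra}\label{sec:dual}

From now on $\D:=\ABxe$ and $G:=\Aut\D$. We assume $|A|>1$, as both theorems are trivial otherwise.

\subsection{Orbits}
The next lemma contains all that we need to know about the operations of $\D$.

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item Tuples in $D^m$ with the same image lie in the same $G$-orbit.
\item There is an isomorphism $\D\times\D\to\D$, $(a,b)\mapsto a\vee b$, such that $\im(a\vee b)=\im a\cup\im b$ for all $m$ and all $a,b\in D^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Corresponding fibers of the two tuples are non-empty clopen sets containing the same points $x_i$. Some homeomorphism fixing $x_1,\dots,x_n$ matches them, and it induces an automorphism of $\D$.

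(2) As in \cite[Lemma~3.7]{MR1}, take two copies of $2^\omega$ and identify the two copies of each $x_i$. The result is a Cantor space with $n$ marked points, and the filtered power over it is $\D\times\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
\eqref{it:orbits} For $a\in D^m$ put $R(a):=\bigcup_{g\in G}\im(ga)$. For $g,h\in G$, the tuples $ga\vee ha$, $a\vee a$ and $a$ lie in one orbit by Lemma~\ref{lem:basic}. So some tuple in the orbit of $a$ has image $R(a)$. It follows that $R(a)=R(b)$ if and only if $a$ and $b$ lie in the same orbit.

Suppose that $\im b\subseteq R(a)$, where we may take $\im a=R(a)$. Then $gb\vee a$, $b\vee a$ and $a$ lie in one orbit, and so $\im(gb)\subseteq R(a)$ for all $g\in G$. The possible images of tuples are the non-empty relations containing all $(e_i,\dots,e_i)$. Such a relation $R$ is therefore of the form $R(a)$ if and only if $\{b\st\im b\subseteq R\}$ is $G$-invariant.

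Hence the set $\mathcal R$ of all relations $R(a)$ contains equality and is closed under products, non-empty intersections and permutations of coordinates. It is closed under projections by its definition. Let $\A^*$ have all operations preserving $\mathcal R$, with $e_1,\dots,e_n$ as its nullary operations. By Lemma~\ref{lem:Galois}, $\mathcal R$ is the set of subalgebras of finite powers of $\A^*$. By the previous paragraph, $R(a)$ is the least member of $\mathcal R$ containing $\im a$.

\eqref{it:terms} Let $\bar y=(y_1,\dots,y_m)$, where we may assume $m\geq1$. Consider the algebras of term operations $F(\bar y)\leq(\A^*)^{A^m}$ and $F(\bar y,v)\leq(\A^*)^{A^{m+1}}$. The epimorphism $F(\bar y,v)\to F(\bar y)$ with $v\mapsto f(\bar y)$ is the projection onto the coordinates in the graph of $f$. Choose $a$ with $\im a=\{y_1,\dots,y_m,e_1,\dots,e_n\}$ and $b$ with $R(b)=F(\bar y,v)$. By~\eqref{it:orbits}, the subtuple of $b$ indexed by the graph of $f$ lies in the orbit of $a$, so we may assume that it equals $a$. The elements $u_1,\dots,u_l$ of $\im b$ then generate $v$, and each projects into $\im a$. This is~\eqref{eq:S}.
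\end{proof}

For the rest of the paper, $\V$ is the variety generated by $\A^*$. All algebras other than $\A$ and $\D$, and all terms and identities, are those of $\V$. We write $F(V)$ for the free algebra on a set $V$; it is finite when $V$ is. Note that~\eqref{eq:S} implies $t(\xi_1,\dots,\xi_l)\approx f(\bar y)$.

\subsection{A profinite algebra}
Let
\[ L:=\{\ell\in A^D\st\ell(a)\in R(a)\text{ for all tuples }a\text{ in }D\}. \]
This is a closed subalgebra of $(\A^*)^D$, on which $G$ acts by $g\ell:=\ell\circ g^{-1}$. It contains the evaluations at points of $2^\omega$, so $\pi_a\colon L\to R(a)$, $\ell\mapsto\ell(a)$, is onto. Moreover $\pi_{ga}=\pi_ag^{-1}$, and $\pi_a$ determines $a$.

By a \emph{quotient map} we mean a continuous epimorphism from $L$ to a finite algebra. Each quotient map factors through some $\pi_a$. So the stabilizers $G_p:=\{g\in G\st pg=p\}$ of quotient maps form a basis of open neighborhoods of $1$. The following lemma exhibits $L$ as a projective Fra\"iss\'e limit in the sense of Irwin and Solecki~\cite{IS}.

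\begin{lem}\label{lem:L}
Every finite $T\in\V$ has a quotient map $L\to T$. For any two such maps $p,q$ there is $g\in G$ with $q=pg$. Consequently, quotient maps lift to quotient maps along epimorphisms of finite algebras.
\end{lem}

\begin{proof}
The algebra $T$ is an image of a finite free algebra, which has the form $R(a)$. Write $p=p'\pi_a$ and $q=q'\pi_b$. The pullback of $p'$ and $q'$ is a subdirect subalgebra of $R(a)\times R(b)$. By Theorem~\ref{thm:dual}\eqref{it:orbits} it equals $R(g_1a,g_2b)$ for some $g_1,g_2\in G$. Thus $pg_1^{-1}=qg_2^{-1}$.
\end{proof}

\subsection{Pullbacks}
The next lemma says that the free algebra functor of $\V$ weakly preserves pullbacks of surjections, a property studied in~\cite{Gu}.

\begin{lem}\label{lem:pullback}
Let $\alpha\colon U\to C$ and $\alpha'\colon U'\to C$ be surjections of non-empty finite sets. Then the natural map $F(U\times_CU')\to F(U)\times_{F(C)}F(U')$ is onto.
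\end{lem}

\begin{proof}
Let $f\in F(U)$ and $f'\in F(U')$ have the same image in $F(C)$, and take $t,u_j,\xi_j$ for $f$ as in~\eqref{eq:S}. Choose a section $\sigma'$ of $\alpha'$. Choose sections $\sigma_j$ of $\alpha$ such that $\sigma_j\alpha(\xi_j)=\xi_j$ whenever $\xi_j$ is a variable. Put
\[ q_j:=u_j\Bigl((\sigma_j\alpha y,\sigma'\alpha y)_{y\in U},\ f'\bigl((\sigma_j\alpha'y',y')_{y'\in U'}\bigr)\Bigr). \]
Since $f'((\sigma_j\alpha'y')_{y'})=f((\sigma_j\alpha y)_y)$, the image of $q_j$ in $F(U)$ is $\xi_j$. Its image in $F(U')$ is $u_j((\sigma'\alpha y)_y,f')$. So $t(q_1,\dots,q_l)$ maps to $(f,f')$.
\end{proof}

\section{Minimal congruences}\label{sec:min}

Although $\V$ need not have a Mal'cev term, we show that its minimal congruences behave as if it did, unless they are strongly abelian.

\subsection{Displacements}
A \emph{displacement term} is a term $u(x,y,y',\bar z)$ with $u(x,y,y,\bar z)\approx x$. For elements $b,b'$ of an algebra, a \emph{$(b,b')$-displacement} is a map $x\mapsto u(x,b,b',\bar c)$, where $u$ is a displacement term and $\bar c$ is arbitrary. This notion is symmetric in $b$ and $b'$. Such a map preserves every class of every congruence containing $(b,b')$. By~\eqref{eq:SA}, it is the identity if $(b,b')$ lies in a strongly abelian congruence.

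\begin{lem}\label{lem:push}
For every displacement term $u$ and every term $f(x,\bar w)$ there is a displacement term $u'$ with
\[ f(u(x,y,y',\bar z),\bar w)\approx u'(f(x,\bar w),y,y',x,\bar w,\bar z). \]
\end{lem}

\begin{proof}
Take $t,u_j,\xi_j$ for $f$. Put $u'(v,y,y',x,\bar w,\bar z):=t(q_1,\dots,q_l)$, where $q_j:=u(u_j(x,\bar w,v),y,y',\bar z)$ if $\xi_j$ is $x$, and $q_j:=u_j(x,\bar w,v)$ otherwise.
\end{proof}

\begin{lem}\label{lem:trans}
Let $\mu$ be a minimal congruence of a finite $R\in\V$ that is not strongly abelian.
\begin{enumerate}
\item\label{it:trans} If $b\mathrel\mu b'$ and $b\neq b'$, then the monoid generated by the $(b,b')$-displacements is transitive on each $\mu$-class.
\item\label{it:FP} Let $\chi\colon Q\to R$ be an epimorphism and $\theta\subseteq\chi^{-1}(\mu)$ a congruence of $Q$. Then either $\theta\subseteq\ker\chi$, or $\chi$ maps every $\theta$-class onto a $\mu$-class.
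\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:trans} We first find a $(b,b')$-displacement other than the identity. By Lemma~\ref{lem:TCT} and symmetry, there are a term $f(y,y',\bar z)$ and a tuple $\bar c$ with
\[ a:=f(b,b',\bar c)=f(b',b,\bar c)\neq f(b,b,\bar c). \]
Take $t,u_j,\xi_j$ for $f$. Let $q_j:=u_j(y',y,\bar z,v)$ if $\xi_j$ is $y'$, and $q_j:=u_j(y,y',\bar z,v)$ otherwise. Then $u(v,y,y',\bar z):=t(q_1,\dots,q_l)$ is a displacement term, and $u(a,b,b',\bar c)=f(b,b,\bar c)\neq a$.

Write $x\leq x'$ if an element of the monoid maps $x$ to $x'$. This is a quasi-order contained in $\mu$, and it is compatible with the operations by Lemma~\ref{lem:push}. Its symmetric part is a congruence, so it is $\mu$ or $0$. In the first case we are done. In the second, $\leq$ is a partial order, and by the first paragraph there are $a<a'$. For every displacement term $u$,
\[ x=u(x,a,a,\bar c)\leq u(x,a,a',\bar c)\leq u(x,a',a',\bar c)=x. \]
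This contradicts the first paragraph applied to $(a,a')$.

\eqref{it:FP} Let $q\mathrel\theta q'$ with $\chi(q)\neq\chi(q')$. The $(q,q')$-displacements preserve the $\theta$-classes and induce all $(\chi(q),\chi(q'))$-displacements of $R$. Now apply~\eqref{it:trans}.
\end{proof}

\subsection{Prime and affine monoliths}\label{sec:mono}
In the rest of this section $N\in\V$ is finite and subdirectly irreducible, and its monolith $\nu$ is not strongly abelian. Put $\bar N:=N/\nu$. Write $c\mathrel\kappa c'$ if
\[ u(a,b,b',c,\bar d)=u(a,b,b',c',\bar d) \]
for all displacement terms $u$, all $(b,b')\in\nu$ and all $a,\bar d$. Substituting a term for the fourth variable of $u$ gives another displacement term, so $\kappa$ is a congruence. We call $\nu$ \emph{prime} if $\kappa=0$, and \emph{affine} if $\nu\subseteq\kappa$. Exactly one of these holds.

\begin{lem}\label{lem:prime}
Let $\nu$ be prime and let $\chi\colon Q\to N$ be an epimorphism. If $\theta_1,\theta_2$ are congruences of $Q$ with $\theta_1\cap\theta_2\subseteq\ker\chi$, then $\theta_1\subseteq\ker\chi$ or $\theta_2\subseteq\ker\chi$.
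\end{lem}

\begin{proof}
Assume first that $\nu\subseteq\chi(\theta_1)$. If $b\mathrel{\theta_1}b'$ and $c\mathrel{\theta_2}c'$, then $u(a,b,b',c,\bar d)$ and $u(a,b,b',c',\bar d)$ are related by $\theta_1\cap\theta_2$. Hence $\chi(\theta_2)\subseteq\kappa=0$. If $\nu\not\subseteq\chi(\theta_1)$, then $\chi^{-1}(\nu)\cap\theta_1\subseteq\ker\chi$ by Lemma~\ref{lem:trans}\eqref{it:FP}. The first case, applied to $\chi^{-1}(\nu)$ and $\theta_1$, gives $\theta_1\subseteq\ker\chi$.
\end{proof}

In the affine case we recover the module that is attached to an abelian congruence in a modular variety (cf.~\cite[Chapter~9]{FM}).

\begin{lem}\label{lem:affine}
Let $\nu$ be affine. Each $\nu$-class $U$ carries a regular action of an abelian group $M_U$ such that every term $f$ satisfies
\[ f(a_1+m_1,\dots,a_k+m_k)=f(a_1,\dots,a_k)+\textstyle\sum_if_i(m_i), \]
where the $f_i$ are group homomorphisms depending only on $f$ and the classes of $a_1,\dots,a_k$.
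\end{lem}

\begin{proof}
Consider the displacements by pairs in $\nu$. They depend only on the $\nu$-classes of the parameters $\bar c$. So, by Lemma~\ref{lem:push}, for each such displacement $\tau$ and each term $f$ we have
\begin{equation}\label{eq:tau}
f(\tau(x),\bar w)=\tau'(f(x,\bar w)),
\end{equation}
where $\tau'$ is a displacement that is unchanged as $x,\bar w$ vary in their classes. Apply this to a displacement term $f$ and $(b,b')\in\nu$. Taking $\bar w=(b,b,\bar c)$ shows that $\tau'=\tau$ on the class of $x$. Taking $\bar w=(b,b',\bar c)$ then shows that $\tau$ commutes with $x\mapsto f(x,b,b',\bar c)$.

Thus the displacements generate a commutative monoid $M_U$ of maps on $U$. It is transitive by Lemma~\ref{lem:trans}, so it is an abelian group acting regularly. The formula follows from~\eqref{eq:tau}, one argument at a time.
\end{proof}

\subsection{Modules and derivations}
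Let $\nu$ be affine. Let $M$ be the disjoint union of the groups $M_U$ for $U\in\bar N$, with operations $f(m_1,\dots,m_k):=\sum_if_i(m_i)$. It is the image of the algebra $\nu\leq N^2$ under $(a,a')\mapsto a'-a$, so $M\in\V$. In both $N$ and $M$, a displacement term $u$ satisfies
\begin{equation}\label{eq:u3}
u(x,b,b',\bar c)=x+u_3(b'-b)
\end{equation}
whenever $b,b'$ lie over the same element of $\bar N$. Here $u_3$ depends only on the images of $x,b,\bar c$ in $\bar N$. Lemma~\ref{lem:trans}\eqref{it:trans} now reads as follows.
\begin{equation}\label{eq:gen}
\parbox{0.82\textwidth}{For fixed $x$ over $U$ and fixed $b\neq b'$, the elements $u_3(b'-b)$ generate $M_U$ as $u$ and $\bar c$ vary.}
\end{equation}

For a homomorphism $\eta\colon Q\to\bar N$, the \emph{module} $M[\eta]$ is the algebra $Q\times_{\bar N}M$. Its fiber over $q\in Q$ is the group $M_{\eta(q)}$. A \emph{module homomorphism} $M[\eta]\to M[\eta']$ is an algebra homomorphism over $Q$ that is additive on fibers; it commutes with all the maps $f_i$. A \emph{derivation} into $M[\eta]$ is a homomorphism $Q\to M$ lifting $\eta$. The derivations form an abelian group, and the difference of two homomorphisms $Q\to N$ lifting $\eta$ is a derivation.

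\begin{lem}\label{lem:mod}
Let $\eta,\eta_1,\dots,\eta_k\colon Q\to\bar N$ be epimorphisms, and let $d$ be a derivation into $M[\eta]$.
\begin{enumerate}
\item\label{it:m0} If $\eta(q)=\eta(q')$, then $d(q)=d(q')$ if and only if $d$ is invariant under all $(q,q')$-displacements.
\item\label{it:m1} If $\theta\subseteq\ker\eta$ is a congruence, then either $\theta\subseteq\ker d$, or $d$ maps every $\theta$-class onto a fiber $M_U$.
\item\label{it:m2} Let $\eta'\colon Q\to\bar N$ be any homomorphism. Every algebra homomorphism $h\colon M[\eta_1]\times_Q\dots\times_QM[\eta_k]\to M[\eta']$ over $Q$ has the form $h(q,\bar m)=h(q,\bar0)+\sum_ih_i(q,m_i)$ with module homomorphisms $h_i$.
\item\label{it:m3} A non-zero module homomorphism $M[\eta_1]\to M[\eta_2]$ is an isomorphism, and its action on the fiber over $q$ depends only on $\eta_1(q)$ and $\eta_2(q)$. In particular $\End M[\eta]$ is a finite field.
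\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:u3}, $d(u(x,q,q',\bar c))=d(x)+u_3(d(q')-d(q))$. So \eqref{it:m0} and~\eqref{it:m1} follow from~\eqref{eq:gen}.

\eqref{it:m2} A displacement by two elements of one fiber acts on every fiber as a translation, in the domain and in the codomain of $h$. So if such a displacement translates a given fiber of the domain by $m$, then $h(x+m)-h(x)$ is constant on that fiber. These $m$ generate the fiber, by~\eqref{eq:gen} applied to pairs that differ in a single coordinate. Hence the homomorphism $h(q,\bar m)-h(q,\bar0)$ is additive on fibers.

\eqref{it:m3} The kernel and image of a module homomorphism $h$ are closed under the maps $u_3$. By~\eqref{eq:gen}, each is zero or everything. Fix $m\neq0$ in the fiber of $M[\eta_1]$ over some $q_0$. The fiber over $q$ is generated by the elements $u_3(m)$, computed at $(q,q_0,q_0,\bar c)$, and $h$ sends these to $u_3(h(m))$. Both expressions depend on $q$ only through $\eta_1(q)$ and $\eta_2(q)$. Finally, $\End M[\eta]$ is a finite division ring, hence a field.
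\end{proof}

\section{Tilings}\label{sec:tilings}

In this section we translate Theorem~\ref{thm:main} into a statement about finite algebras in $\V$.

\subsection{Tile algebras}
A \emph{tile set} $\T$ consists of a non-empty finite set $T$ of tiles, sets of colors $C_s=C_{s^{-1}}$, and surjections $c_s\colon T\to C_s$ for $s\in S$. A \emph{tiling} of a subtree $\Omega\subseteq\Phi$ is a map $y\colon\Omega\to T$ such that
\[ c_s(y(w))=c_{s^{-1}}(y(ws))\quad\text{whenever }w,ws\in\Omega. \]
This common value is the \emph{color} of the edge. Every tiling of a subtree extends to $\Phi$. Two tilings with the same color at an edge can be \emph{spliced} there, by using one on each side. The group $\Phi$ acts on the compact space $P(\T)$ of tilings of $\Phi$ by $(wy)(k):=y(w^{-1}k)$. It acts on maps $f$ defined on $P(\T)$ by $(w\cdot f)(y):=f(w^{-1}y)$.

A \emph{cover} $\T'\to\T$ consists of surjections $T'\to T$ and $C'_s\to C_s$ (the same for $s$ and $s^{-1}$) that commute with the color maps. \emph{Tile algebras} and their covers are defined in the same way, using algebras in $\V$ and epimorphisms. A \emph{realization} of a tile algebra $\T$ is a closed $\Phi$-invariant subalgebra of $P(\T)$ in which every tile occurs. For instance, $P(\T)$ is a realization. Covers map realizations to realizations.

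Let $\varphi\colon T\to R$ be a homomorphism. We say that $\T$ \emph{decides} $\varphi$ if all its realizations have the same image in $R^\Phi$. A cover $\T'$ decides $\varphi$ if it decides the composite $T'\to T\to R$. In that case so does every further cover.

\begin{thm}\label{thm:decide}
For every tile algebra $\T$ and every epimorphism $\varphi\colon T\to R$, some cover of $\T$ decides $\varphi$.
\end{thm}

The proof occupies Sections~\ref{sec:sa} and~\ref{sec:rest}. We first derive the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:ample}]
Identify $G^r$ with the space of homomorphisms $\rho\colon\Phi\to G$. For a quotient map $p\colon L\to T$, define the equivariant homomorphism $p^\rho\colon L\to T^\Phi$ by $p^\rho(\ell)(w):=p(\rho(w)^{-1}\ell)$. If $\T$ is a tile algebra on $T$, put
\[ O(\T,p):=\{\rho\st c_sp=c_{s^{-1}}p\rho(s)^{-1}\text{ for all }s\in S\}. \]
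This set is open. The conditions for $s$ and $s^{-1}$ are equivalent, so it is non-empty by Lemma~\ref{lem:L}. For $\rho\in O(\T,p)$, the image $p^\rho(L)$ is a realization of $\T$. If $\T'$ covers $\T$ and $p'$ lifts $p$, then $O(\T',p')\subseteq O(\T,p)$.

Fix a quotient map $\pi$. The sets $O(\T,p)$ for which $\pi$ factors through $p$ form a basis of $G^r$. Indeed, let $\rho$ be given, and let $a$ be any tuple such that $\pi$ factors through $\pi_a$. Let $p(\ell)$ be the restriction of $\pi_a^\rho(\ell)$ to $S\cup\{1\}$, and let $T:=p(L)$. For $s$ in the basis of $\Phi$, let $c_s$ and $c_{s^{-1}}$ be evaluation at $s$ and at $1$. Then $O(\T,p)$ consists of the $\rho'$ with $\rho'(s)a=\rho(s)a$ for all $s$ in the basis.

\begin{claim}\label{cl:amalg}
If $\pi^{\rho_1}(L)=\pi^{\rho_2}(L)$ and $W_i$ is a neighborhood of $\rho_i$, then $gW_1g^{-1}\cap W_2\neq\emptyset$ for some $g\in G_\pi$.
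\end{claim}

\begin{proof}
We may assume that $W_i=O(\T_i,p_i)$ and $\pi=\varphi_ip_i$. The algebra
\[ Q:=\{(\ell_1,\ell_2)\in L^2\st\pi^{\rho_1}(\ell_1)=\pi^{\rho_2}(\ell_2)\} \]
is subdirect and invariant under $\rho_1\times\rho_2$. Let $T:=(p_1\times p_2)(Q)$. By invariance, the coordinatewise color maps for $s$ and $s^{-1}$ have the same image on $T$. So we obtain a tile algebra $\T$ which covers each $\T_i$ by the projection $q_i$, and $\varphi_1q_1=\varphi_2q_2$. By Lemma~\ref{lem:L} there are a quotient map $p\colon L\to T$ with $q_1p=p_1$, and $g\in G$ with $q_2p=p_2g$. Then $\pi g=\varphi_2q_2p=\pi$. Every $\rho\in O(\T,p)$ satisfies $\rho\in W_1$ and $g\rho g^{-1}\in W_2$.
\end{proof}

Taking $\pi$ with trivial image shows that $G$ acts topologically transitively on $G^r$. Now let $V=G_\pi$ and $U=O(\T,p)$ with $\pi=\varphi p$. By Theorem~\ref{thm:decide} some cover $\T'$ decides $\varphi$. Lift $p$ to $p'\colon L\to T'$ and put $U':=O(\T',p')$. Then $\pi^\rho(L)$ is the same for all $\rho\in U'$. Claim~\ref{cl:amalg} and Lemma~\ref{lem:Ros} give a comeager orbit on $G^r$.
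\end{proof}

\subsection{Two constructions of covers}
The first is the usual higher block presentation of a subshift.

\begin{lem}\label{lem:block}
Let $Y$ be a realization of a tile algebra $\T$, and let $\Omega\subseteq\Phi$ be finite. There is a cover $\T'$ such that the image $Y'\leq P(\T)$ of any realization of $\T'$ satisfies $Y'|_\Omega=Y|_\Omega$.
\end{lem}

\begin{proof}
We may take $\Omega$ to be a ball of positive radius about $1$. Let $T':=Y|_\Omega$. For $s$ in the basis, let $c'_s(y)$ and $c'_{s^{-1}}(y)$ be the restrictions of $y$ and $sy$ to $\Omega\cap s\Omega$. Evaluation at $1$ induces a cover. Every tiling $y'$ for $\T'$ satisfies $y'(w)(k)=y'(wk)(1)$ for $k\in\Omega$, by induction on the length of $k$. So $Y'|_\Omega=T'$.
\end{proof}

Call a tile set \emph{rooted} if for every tiling $z$ of a finite subtree $\Theta$ there is $k\in\Theta$ such that $z$ is the only tiling of $\Theta$ with the tile $z(k)$ at $k$. The next lemma is a version of the combinatorial step in the proofs of Kwiatkowska~\cite{Kw} and Doucha~\cite{Do}.

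\begin{lem}\label{lem:rooted}
Every tile set has a rooted cover.
\end{lem}

\begin{proof}
Choose a section $n_s$ of each $c_s$. The new tiles are $(t,0)$ for $t\in T$, and $(n_s(c),s)$ for $s\in S$, $c\in C_s$. We say that a tile of the second kind points along $s$. Put $C'_s:=C_s\times\{s,s^{-1}\}$ and
\[ c'_s(t,j):=\begin{cases}(c_s(t),s)&\text{if }j=s,\\(c_s(t),s^{-1})&\text{otherwise.}\end{cases} \]
In a tiling, exactly one end of each edge points along that edge. The color of the edge determines which end does so, and the tile there. In a finite subtree, all vertices but one therefore point towards the remaining vertex $k$. The tile at $k$ determines the others successively.
\end{proof}

Applying $F$ to a tile set gives a tile algebra, which we call \emph{free}. By Lemma~\ref{lem:rooted}, every tile algebra is covered by the free tile algebra on a rooted tile set.

\section{The strongly abelian case}\label{sec:sa}

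\begin{lem}\label{lem:sa}
Let $\T$ be the free tile algebra on a rooted tile set $V$. Let $\varphi\colon F(V)\to R$ be an epimorphism and $\mu$ a strongly abelian congruence of $R$. If $\T$ decides the induced map onto $R/\mu$, then $\T$ decides $\varphi$.
\end{lem}

\begin{proof}
Let $Y$ be a realization and $\Omega$ a finite subtree. By compactness, it suffices to show that $Y|_\Omega$ and $P(\T)|_\Omega$ have the same image in $R^\Omega$.

Let $W$ be the set of tilings of $\Omega$ by tiles from $V$. By Lemma~\ref{lem:pullback} and induction on $|\Omega|$, the natural map $F(W)\to P(\T)|_\Omega$ is onto. Let $Q\leq F(W)$ be the preimage of $Y|_\Omega$. For $k\in\Omega$, let $p_k\colon F(W)\to F(V)$ be evaluation at $k$, and put $\varphi_k:=\varphi p_k$. We know two things about $Q$:
\begin{itemize}
\item $p_k(Q)=F(V)$ for every $k\in\Omega$;
\item for each $z\in W$ there is $\tilde z\in Q$ with $\varphi_k(\tilde z)\mathrel\mu\varphi_k(z)$ for all $k\in\Omega$.
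\end{itemize}
Fix $z\in W$. We must find $q\in Q$ with $\varphi_k(q)=\varphi_k(z)$ for all $k$. Let $U_k$ be the $\mu$-class of $\varphi_k(z)$, and put
\[ Q_z:=\{q\in Q\st\varphi_k(q)\in U_k\text{ for all }k\in\Omega\}. \]

We consider terms $f(\bar x;W)$ in which the elements of $W$ serve as additional variables, called \emph{parameters}. Let $\I$ be the set of those with $f(x,\dots,x;W)\approx x$. Each $f\in\I$ induces an idempotent operation $f(\bar x;\varphi_kW)$ on $U_k$. Since $f(a,\dots,a;\bar c)$ does not depend on $\bar c$, condition~\eqref{eq:SA} shows that this operation is unchanged when any occurrences of parameters are given other values in the same $\mu$-classes. In particular, $Q_z$ is closed under $f(\bar x;\tilde W)$, and $\varphi_k\colon Q_z\to U_k$ respects these operations.

By Lemma~\ref{lem:band}, each $U_k$ is a product of non-trivial factors on which every $f\in\I$ acts as a projection. Each factor thus defines a \emph{selector} $\lambda$, which assigns to $f$ the variable $\lambda(f)$ onto which it projects. Selectors respect identities and composition. We say that $q\in F(W)$ is \emph{$\lambda$-correct} if, whenever $U_k$ has a factor with selector $\lambda$, the element $\varphi_k(q)$ lies in $U_k$ and agrees with $\varphi_k(z)$ in all such factors.

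It is enough to find a $\lambda$-correct $q_\lambda\in Q_z$ for each of the finitely many selectors $\lambda$. To see this, note that for $\lambda'\neq\lambda$ some $h(x,x')\in\I$ has $\lambda(h)=x$ and $\lambda'(h)=x'$. Nesting such terms in the form
\begin{equation}\label{eq:nest}
h_1(h_2(\dots h_j(x,x')\dots,x'),x')
\end{equation}
gives $h_\lambda\in\I$ for which $\lambda$ selects $x$ and all other selectors select $x'$. Start with $q:=\tilde z$, and replace $q$ by $h_\lambda(q_\lambda,q;\tilde W)$ for each $\lambda$ in turn. The result is the required element.

So fix $\lambda$. For $\Xi\subseteq\Omega$, write $f\approx_\Xi f'$ if $f\approx f'$ holds after identifying the parameters that agree on $\Xi$. Say that $\Xi$ \emph{carries} $\lambda$ if $f\approx_\Xi f'$ implies $\lambda(f)=\lambda(f')$ for $f,f'\in\I$. This property passes to supersets. Let
\[ \Theta:=\{k\in\Omega\st\{k\}\text{ carries }\lambda\}. \]
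It contains every $k$ such that $U_k$ has a factor with selector $\lambda$. For $\sigma\colon W\to W$, let $f^\sigma$ be the result of applying $\sigma$ to the parameters of $f$.

\begin{claim}\label{cl:tree}
$\Theta$ is a subtree, and no component of $\Omega\setminus\Theta$ carries $\lambda$.
\end{claim}

\begin{proof}
Let an edge split $\Omega$ into parts $\Omega_1,\Omega_2$ which both carry $\lambda$. It suffices to show that both its ends are in $\Theta$. For each color $c$ choose $z_c\in W$ with this color at the edge. If $z'\in W$ has color $c$ there, let $\sigma_i(z')$ agree with $z'$ on $\Omega_i$ and with $z_c$ on the other part. Then $f\approx_{\Omega_i}f^{\sigma_i}$ for all $f\in\I$. So $\lambda(f)=\lambda(f^\sigma)$ for $\sigma:=\sigma_2\sigma_1$, which maps $z'$ to $z_c$. If $k$ is an end of the edge, then $f\approx_{\{k\}}f'$ implies $f^\sigma\approx f'^\sigma$. Hence $k\in\Theta$.
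\end{proof}

\begin{claim}\label{cl:inv}
Let $W'\subseteq W$ and $\sigma\colon W\to W$. Let $f(\bar x;W')$ be a term with $f^\sigma\in\I$ and $\lambda(f^\sigma)=x_i$. Then there is a term $u(\bar x,v;W')$ such that
\[ u(\bar x,f(\bar x;W');W')\approx x_i,\qquad u^\sigma\in\I,\qquad\lambda(u^\sigma)=v. \]
\end{claim}

\begin{proof}
Take $t,u_j,\xi_j$ as in~\eqref{eq:S} for $f$, regarded as a term in $\bar x$ and $W'$. Let $J$ be the set of $j$ such that $\xi_j$ is among $\bar x$. Then $u_j^\sigma\in\I$ for $j\in J$. Let $t'$ arise from $t$ by substituting the parameter or constant $\xi_j^\sigma$ in each place $j\notin J$. We have $t'((\xi_j)_{j\in J})\approx f^\sigma$. So $t'\in\I$, and $\lambda$ selects a place $j_0$ of $t'$ with $\xi_{j_0}=x_i$.

Let $U_k$ have a factor with selector $\lambda$. For $j\notin J$, setting all of $\bar x,v$ equal in $u_j^\sigma$ gives $\xi_j^\sigma$. By~\eqref{eq:SA}, $u_j^\sigma$ therefore has the constant value $\varphi_k(\xi_j^\sigma)$ on $U_k$. Thus $t'((u_j^\sigma)_{j\in J})=v$ holds on $U_k$, and $u:=u_{j_0}$ is as required.
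\end{proof}

\begin{claim}\label{cl:sep}
There is $h(x,x')\in\I$ with $\lambda(h)=x$ and $h\approx_{\{k\}}x'$ for all $k\in\Omega\setminus\Theta$.
\end{claim}

\begin{proof}
Let $\Xi$ be a component of $\Omega\setminus\Theta$. By Claim~\ref{cl:tree} there are $f\approx_\Xi f'$ in $\I$ with $\lambda(f)=x_i$, $\lambda(f')=x_j$ and $i\neq j$. Take $u$ from Claim~\ref{cl:inv} for $f$, with $\sigma$ the identity. The term $g:=u(\bar x,f'(\bar x;W);W)\in\I$ satisfies $\lambda(g)=x_j$ and $g\approx_\Xi x_i$. Substitute $x$ for $x_j$ and $x'$ for the other variables. Now nest the terms obtained for the different components as in~\eqref{eq:nest}. If there are no components, take $h:=x$.
\end{proof}

Since $V$ is rooted, there is $k_0\in\Theta$ such that every element of $W$ that agrees with $z$ at $k_0$ agrees with $z$ on $\Theta$. Let $z_1,\dots,z_m$ be these elements and $W'$ the set of the others. Choose $q_0\in Q$ with $p_{k_0}(q_0)=z(k_0)$, and write $q_0=f(z_1,\dots,z_m;W')$. Let $\sigma\colon W\to W$ choose representatives for agreement at $k_0$. The condition on $q_0$ says that $f^\sigma(\bar x)\in\I$. Let $\lambda(f^\sigma)=x_i$, take $u$ from Claim~\ref{cl:inv}, and put
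\[ q_1:=u(\tilde z_1,\dots,\tilde z_m,q_0;\tilde W')\in Q. \]
The term $g(\bar x,\bar x';W'):=u(\bar x,f(\bar x';W');W')$ lies in $\I$. Since $k_0\in\Theta$, we have $\lambda(g)=\lambda(g^\sigma)=x'_i$. For $k\in\Theta$ all $\varphi_k(z_j)$ equal $\varphi_k(z)$. So, computing in $U_k$,
\[ \varphi_k(q_1)=g\bigl(\varphi_k(\tilde z_1),\dots,\varphi_k(\tilde z_m),\varphi_k(z),\dots,\varphi_k(z)\bigr). \]
Hence $q_1$ is $\lambda$-correct, and $\varphi_k(q_1)\in U_k$ for $k\in\Theta$.

Finally put $q_\lambda:=h(q_1,\tilde z;\tilde W)$, with $h$ from Claim~\ref{cl:sep}. Again $q_\lambda$ is $\lambda$-correct and $\varphi_k(q_\lambda)\in U_k$ for $k\in\Theta$. For $k\notin\Theta$, the element $\varphi_k(q_\lambda)$ is $\mu$-related to $h(\varphi_k(q_1),\varphi_k(z);\varphi_kW)=\varphi_k(z)$. Thus $q_\lambda\in Q_z$, and the lemma is proved.
\end{proof}

\section{The prime and affine cases}\label{sec:rest}

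In the first two subsections we work in the following setting:
\begin{itemize}
\item $\T$ is a free tile algebra deciding a homomorphism $\bar\varphi\colon T\to\bar R$;
\item $P:=P(\T)$, and $\beta\colon P\to\bar R^\Phi$ is induced by $\bar\varphi$, so that $\beta(Y)=\beta(P)$ for every realization $Y$;
\item $\psi\colon T\to N$ is an epimorphism, with $N$ and $\nu$ as in Subsection~\ref{sec:mono}, and the induced map $T\to\bar N$ is a function of $\bar\varphi$;
\item $\chi\colon P\to N$ is the map $y\mapsto\psi(y(1))$, and $\eta\colon P\to\bar N$ is induced by $\chi$.
\end{itemize}
Thus $(w\cdot\chi)(y)=\psi(y(w))$, and every $w\cdot\eta$ is a function of $\beta$.

\subsection{Prime monoliths}

\begin{lem}\label{lem:primecase}
If $\nu$ is prime, then some cover of $\T$ decides $(\bar\varphi,\psi)$.
\end{lem}

\begin{proof}
Suppose that $\chi$ is a function of $\beta$ on some realization. By compactness, it is a function of finitely many coordinates of $\beta$ there. Lemma~\ref{lem:block} gives a cover on all of whose realizations $\chi$ is this same function of $\beta$, and we are done. So assume that there is no such realization.

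The group $H:=\Phi\times\Aut N$ acts on the homomorphisms from $P$ to $N$ and to $\bar N$. Let $Y$ be a realization. The members of the orbit $H\chi$ map $Y$ onto $N$, so their kernels on $Y$ are equal or incomparable. Lemmas~\ref{lem:prime} and~\ref{lem:trans}\eqref{it:FP}, with induction and compactness, give the following.
\begin{equation}\label{eq:indep}
\parbox{0.82\textwidth}{Let $\theta\subseteq\ker\beta$ be a closed congruence of $Y$. Take any members of $H\chi$ whose kernels on $Y$ are distinct and do not contain $\theta$. On each $\theta$-class they attain every combination of values from the $\nu$-classes prescribed by $\beta$.}
\end{equation}
Let $\Delta(Y)\leq H$ be the stabilizer of $\chi|_Y$. Two of the maps $w\cdot\chi$ have the same kernel on $Y$ exactly when they differ there by an automorphism of $N$, and $\Delta(Y)$ records all these relations. So by~\eqref{eq:indep} with $\theta=\ker\beta$, the group $\Delta(Y)$ determines the image of $Y$ in $(\bar R\times N)^\Phi$.

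Let $\Delta:=\Delta(P)$, and let $\Gamma\leq H$ be the stabilizer of $\eta$. Since $\beta(Y)=\beta(P)$, we have $\Delta\leq\Delta(Y)\leq\Gamma$. Both $\Delta$ and $\Gamma$ are finitely generated. Indeed, let $f$ be $\chi$ or $\eta$. By splicing, the vertices $k$ such that $f$ is a function of $y(k)$ form a subtree. For these $k$ there are only finitely many possibilities for $k^{-1}\cdot f$. So the stabilizer of $f$ in $\Phi$ has finitely many orbits on the subtree, and it is finitely generated by Lemma~\ref{lem:Serre}. It has finite index in the stabilizer of $f$ in $H$.

Next we find a realization $Y$ such that $\Delta(Y)$ has finite index in $\Gamma$. Let $X$ be the set of members of $H\chi$ that are functions of $y(1)$. It is finite and $\Aut N$-invariant, and it contains $\chi$. By Lemma~\ref{lem:Hall} there is a subgroup $\Delta'\geq\Delta$ of finite index in $\Gamma$ such that $g\chi\mapsto g\Delta'$ is injective on $X$. Then $\Delta'$ meets the normal subgroup $\Aut N$ trivially, so $\Aut N$ acts freely on $H/\Delta'$. Put
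\[ Y:=\{y\in P\st(g\chi)(y)=(g'\chi)(y)\text{ whenever }g\Delta'=g'\Delta'\}. \]
This set is closed, invariant and closed under the operations. To see that every tile occurs in it, let $y_0\in P$. Working orbit by orbit, choose an $\Aut N$-equivariant map $h\colon H/\Delta'\to N$ such that $h(g\Delta')\mathrel\nu(g\chi)(y_0)$ for all $g\in H$, with equality when $g\chi\in X$. This is possible because $\Delta'\leq\Gamma$ and $X$ embeds in $H/\Delta'$.

Let $\theta$ be the kernel of $y\mapsto(y(1),\beta(y))$. By Lemma~\ref{lem:prime} and our initial assumption, no member of $H\chi\setminus X$ has a kernel containing $\theta$. Apply~\eqref{eq:indep} in $P$ to representatives of the $\Aut N$-orbits on $H\chi\setminus X$. We obtain $y\mathrel\theta y_0$ with $(g\chi)(y)=h(g\Delta')$ for all $g$. Then $y\in Y$ and $y(1)=y_0(1)$. So $Y$ is a realization with $\Delta(Y)\geq\Delta'$.

Among the realizations with $\Delta(Y)\geq\Delta'$, choose one with $\Delta(Y)$ maximal. This group has finite index in $\Gamma$, so it is finitely generated. Hence there is a finite $\Omega$ such that every realization $Y'$ with $Y'|_\Omega=Y|_\Omega$ has $\Delta(Y')\geq\Delta(Y)$. Equality follows by maximality, and Lemma~\ref{lem:block} gives the required cover.
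\end{proof}

\subsection{Affine monoliths}

\begin{lem}\label{lem:affinecase}
If $\nu$ is affine, then some cover of $\T$ decides $(\bar\varphi,\psi)$.
\end{lem}

\begin{proof}
Let $K$ be the finite field $\End M[\eta]$, and let $E$ be the $K$-vector space of continuous derivations from $P$ into $M[\eta]$. Let $E_\beta$ be the subspace of those that are functions of $\beta$. For $k\in\Phi$, let $E_k$ be the subspace of those that are functions of $(y(k),\beta(y))$.

Each $E_k/E_\beta$ is finite. Indeed, fix $y_0$ with $M_{\eta(y_0)}\neq0$, and send $d\in E_k$ to the restriction of $d-d(y_0)$ to the $\beta$-fiber of $y_0$. This additive map has finite image, and its kernel is $E_\beta$ by Lemma~\ref{lem:mod}\eqref{it:m1}.

Let
\[ \Gamma:=\{w\in\Phi\st M[w\cdot\eta]\cong M[\eta]\}. \]
For each $\gamma$ in a basis of this free group, choose an isomorphism $\iota_\gamma\colon M[\gamma\cdot\eta]\to M[\eta]$ and put $\gamma d:=\iota_\gamma(\gamma\cdot d)$. This defines an action of $\Gamma$ on $E$ by semilinear maps, in which every $\gamma\in\Gamma$ acts by a formula of this form. By Lemma~\ref{lem:mod}\eqref{it:m3}, the action does preserve continuity, and $\gamma E_\beta=E_\beta$ and $\gamma E_k=E_{\gamma k}$. By a \emph{$\Gamma$-subspace} we mean a $\Gamma$-invariant $K$-subspace of $E$. For a realization $Y$, the set
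\[ \Ann Y:=\{d\in E\st d\text{ vanishes on }Y\} \]
is a $\Gamma$-subspace. It meets $E_\beta$ trivially, since $\beta(Y)=\beta(P)$.

\begin{claim}\label{cl:ann}
Realizations $Y,Y'$ with $\Ann Y=\Ann Y'$ have the same image in $(\bar R\times N)^\Phi$.
\end{claim}

\begin{proof}
Let $\Omega\subseteq\Phi$ be finite. By Lemma~\ref{lem:trans}\eqref{it:FP} we can choose $I\subseteq\Omega$, one element at a time, with two properties. First, the maps $w\cdot\chi$ for $w\in I$ attain, on each $\beta$-fiber of $Y$, all combinations of values from the prescribed $\nu$-classes. Second, each $w\cdot\chi$ with $w\in\Omega$ agrees on $Y$ with $h_w\zeta$ for some map $h_w$, where $\zeta:=(\beta,(w'\cdot\chi)_{w'\in I})$.

By the first property $\zeta(Y)=\zeta(P)$. As $Y$ is compact, $h_w$ is a continuous homomorphism on this algebra. So $w\cdot\chi-h_w\zeta$ is a continuous derivation on $P$ vanishing on $Y$. Its shift by $w^{-1}$ lies in $\Ann Y$, and therefore it vanishes on $Y'$ too. Given $y'\in Y'$, any $y\in Y$ with $\zeta(y)=\zeta(y')$ thus has the same image as $y'$ in $(\bar R\times N)^\Omega$. The claim follows by symmetry and compactness.
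\end{proof}

Suppose that an edge splits $\Phi$ into parts $\Phi_1\ni1$ and $\Phi_2$. The color algebras are free, so we can choose homomorphically a tiling $y_c$ with each color $c$ at this edge. For $y\in P$ with color $c$ there, let $r_i(y)$ agree with $y$ on $\Phi_i$ and with $y_c$ on the other part. Then $r_1,r_2$ are idempotent endomorphisms of $P$, and $\eta r_1=\eta$.

Let $\Theta$ be the set of $k\in\Phi$ such that $M[\eta]\cong M[\eta']$ for some homomorphism $\eta'\colon P\to\bar N$ that is a function of $y(k)$. It contains $1$ and is $\Gamma$-invariant. Take such $k$ and $\eta'$, and an edge between $1$ and $k$. Pulling back along $r_1$ gives $M[\eta]\cong M[\eta'r_1]$, and $\eta'r_1$ is a function of the color of the edge. So $\Theta$ is a subtree. There are only finitely many homomorphisms $T\to\bar N$, so the modules $M[k^{-1}\cdot\eta]$ with $k\in\Theta$ fall into finitely many isomorphism classes. Hence $\Gamma$ has finitely many orbits on $\Theta$.

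\begin{claim}\label{cl:local}
$E=\sum_{k\in\Theta}E_k$.
\end{claim}

\begin{proof}
Each $d\in E$ is a function of $y|_\Omega$ for some finite subtree $\Omega\ni1$. We use induction on $|\Omega|$, the case $\Omega=\{1\}$ being clear. Let $k\neq1$ be a leaf of $\Omega$. Split $\Phi$ at the edge joining $k$ to the rest of $\Omega$, and let $\theta_i$ be the kernel of restriction to $\Phi_i$. The induction hypothesis applies to $dr_1$. So assume that $d':=d-dr_1\neq0$. We show that $d'\in E_k$ and $k\in\Theta$.

The derivation $d'$ vanishes on $r_1(P)$, which is a union of $\theta_2$-classes and is mapped onto $\bar N$ by $\eta$. By Lemma~\ref{lem:mod}\eqref{it:m1}, $\theta_2\cap\ker\eta\subseteq\ker d'$. As $d'$ is also a function of $y|_\Omega$, splicing shows that it is a function of $(y(k),\eta(y))$. Thus $d'\in E_k$.

Every $\theta_1$-class meets $r_1(P)$, so $\theta_1\not\subseteq\ker d'$. Hence $d'$ maps every $\theta_1$-class onto a fiber of $M$. Moreover $r_2$ maps the $\theta_1$-class of $y$ onto that of $r_2(y)$. If $y'\mathrel{\theta_1}y''$, then the $(y',y'')$-displacements of $P$ coincide with the $(r_2(y'),r_2(y''))$-displacements: both fix the coordinates in $\Phi_1$, and they agree on $\Phi_2$. By Lemma~\ref{lem:mod}\eqref{it:m0}, $d'(y')=d'(y'')$ if and only if $d'r_2(y')=d'r_2(y'')$. Therefore
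\[ (y,d'(y'))\mapsto(y,d'r_2(y'))\qquad(y'\mathrel{\theta_1}y) \]
is a well-defined algebra isomorphism $M[\eta]\to M[\eta r_2]$ over $P$. Taking $y'=r_1(y)$ shows that it preserves zeros. So it is a module isomorphism by Lemma~\ref{lem:mod}\eqref{it:m2}. Since $\eta r_2$ is a function of $y(k)$, we have $k\in\Theta$.
\end{proof}

The next claim uses a relative form of the extension of partial automorphisms, which is the usual route to ample generics for vector spaces~\cite{HHLS,MR2}.

\begin{claim}\label{cl:compl}
There is a finitely generated $\Gamma$-subspace $E'$ such that $E/(E'+E_\beta)$ is finite and $E'\cap E_k=0$ for all $k\in\Phi$.
\end{claim}

\begin{proof}
By splicing we have the following.
\begin{equation}\label{eq:Markov}
\parbox{0.82\textwidth}{If, for each side of an edge $\{k,k'\}$, a derivation lies in the sum of the spaces $E_j$ on that side, then it lies in $E_k\cap E_{k'}$.}
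\end{equation}
Take $\Theta_0$ and a finite basis $\Sigma$ of $\Gamma$ from Lemma~\ref{lem:Serre}. Put $U:=\sum_{k\in\Theta_0}E_k$, so that $U/E_\beta$ is finite. By Claim~\ref{cl:local}, $E=\sum_{\gamma\in\Gamma}\gamma U$. By the same claim and~\eqref{eq:Markov}, each $E_k$ is contained in $E_{k'}$ for the vertex $k'\in\Theta$ nearest to $k$, and hence in some $\gamma U$.

Each $\sigma\in\Sigma$ maps $U\cap\sigma^{-1}U$ onto $\sigma U\cap U$, and $E_\beta$ onto itself. So these two intersections have the same finite codimension in $U$. Extend the restriction of $\sigma$ to a bijection $u\mapsto\sigma*u$ of $U$ that is semilinear for the same automorphism of $K$. This defines a new action $*$ of $\Gamma$ on $U$.

The linear maps $\gamma U\to U$, $\gamma u\mapsto\gamma*u$, agree on $\gamma U\cap\gamma\sigma U$ for adjacent vertices $\gamma,\gamma\sigma$ of the Cayley tree of $\Gamma$. By~\eqref{eq:Markov} they can be glued, one vertex at a time, to a linear map $h\colon E\to U$. It is the identity on $U$ and satisfies $h(\gamma d)=\gamma*h(d)$. So $E':=\ker h$ is a $\Gamma$-subspace with $E=E'\oplus\gamma U$ for all $\gamma$.

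It remains to show that $E'$ is finitely generated. It contains the elements $\sigma u-\sigma*u$ for $\sigma\in\Sigma\cup\Sigma^{-1}$ and $u\in U$. There are finitely many of these, since they depend only on $\sigma$ and $u+E_\beta$. Let $E''$ be the $\Gamma$-subspace they generate. Then $E''+U$ is $\Gamma$-invariant, hence equal to $E$. So $E''=E'$.
\end{proof}

\begin{claim}\label{cl:real}
There is a realization $Y$ with $E'\subseteq\Ann Y$.
\end{claim}

\begin{proof}
Let $Y$ be the set of common zeros of all $w\cdot d$ with $w\in\Phi$ and $d\in E'$. It is closed, invariant and closed under the operations. It is already defined by the family of those $w\cdot d$ with $w$ in a fixed transversal of $\Phi/\Gamma$ and $d$ in a fixed $K$-basis of $E'$. Let $\theta$ be the kernel of $y\mapsto(y(1),\beta(y))$. We show that any finitely many members of this family attain all combinations of values in their fibers on every $\theta$-class. By compactness $Y$ then meets every $\theta$-class, and so is a realization.

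Consider a minimal counterexample. By Lemma~\ref{lem:mod}\eqref{it:m1}, one of its members $w\cdot d$ is a function of the $\theta$-class and of the other members $w_i\cdot d_i$. Apply Lemma~\ref{lem:mod}\eqref{it:m2} over $P/\theta$. It gives module homomorphisms $h_i\colon M[w_i\cdot\eta]\to M[w\cdot\eta]$ such that $w\cdot d-\sum_ih_i(w_i\cdot d_i)$ is constant on $\theta$-classes. By Lemma~\ref{lem:mod}\eqref{it:m3}, $h_i=0$ unless $w_i=w$. Shifting by $w^{-1}$, we find a non-trivial linear combination of basis elements of $E'$ in $E_{w^{-1}}$. This contradicts Claim~\ref{cl:compl}.
\end{proof}

For every realization $Y$ with $E'\subseteq\Ann Y$, the quotient $(\Ann Y)/E'$ embeds in the finite space $E/(E'+E_\beta)$, because $\Ann Y\cap E_\beta=0$. Choose such a $Y$ with $\Ann Y$ maximal. Then $\Ann Y$ is generated as a $\Gamma$-subspace by finitely many derivations. They are functions of $y|_\Omega$ for some finite $\Omega$. Every realization $Y'$ with $Y'|_\Omega=Y|_\Omega$ has $\Ann Y'\supseteq\Ann Y$, and equality holds by maximality. Lemma~\ref{lem:block} and Claim~\ref{cl:ann} complete the proof.
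\end{proof}

\subsection{The induction}
We can now combine the three cases.

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
We use induction on $|R|$, the case $|R|=1$ being trivial. Let $\mu$ be a minimal congruence of $R$, and let $\bar\varphi\colon T\to R/\mu$ be induced by $\varphi$. By induction, we may pass to a cover that decides $\bar\varphi$. By Lemma~\ref{lem:rooted}, we may further assume that $\T$ is free on a rooted tile set. If $\mu$ is strongly abelian, then $\T$ decides $\varphi$ by Lemma~\ref{lem:sa}.

Otherwise, let $\delta$ be maximal among the congruences of $R$ not containing $\mu$. Then $\delta\cap\mu=0$, and $N:=R/\delta$ is subdirectly irreducible with monolith $\nu:=(\delta\vee\mu)/\delta$. By Lemma~\ref{lem:trans}, some displacement by a pair in $\mu$ moves an element within its $\mu$-class. It remains non-trivial in $N$, so $\nu$ is not strongly abelian. Let $\psi\colon T\to N$ be induced by $\varphi$. By Lemma~\ref{lem:primecase} or Lemma~\ref{lem:affinecase}, some cover decides $(\bar\varphi,\psi)$. Since $R$ embeds in $R/\mu\times N$, this cover decides $\varphi$.
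\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AK} R.F. Arens and I. Kaplansky. Topological representation of algebras. \emph{Trans. Amer. Math. Soc.}, 63:457--481, 1948.

\bibitem{BMT} I. Ben Yaacov, J. Melleray, and T. Tsankov. Metrizable universal minimal flows of Polish groups have a comeagre orbit. \emph{Geom. Funct. Anal.}, 27:67--77, 2017.

\bibitem{BKKR} V.G. Bodnarchuk, L.A. Kaluzhnin, V.N. Kotov, and B.A. Romov. Galois theory for Post algebras I, II. \emph{Cybernetics}, 5:243--252, 531--539, 1969.

\bibitem{BE} R.M. Bryant and D.M. Evans. The small index property for free groups and relatively free groups. \emph{J. London Math. Soc. (2)}, 55:363--369, 1997.

\bibitem{BS} S. Burris and H.P. Sankappanavar. \emph{A course in universal algebra}. Springer, New York, 1981.

\bibitem{Do} M. Doucha. Strong topological Rokhlin property, shadowing, and symbolic dynamics of countable groups. arXiv:2211.08145.

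\bibitem{DG} M. Droste and R. G\"obel. Uncountable cofinalities of permutation groups. \emph{J. London Math. Soc. (2)}, 71:335--344, 2005.

\bibitem{FM} R. Freese and R.N. McKenzie. \emph{Commutator theory for congruence modular varieties}. Cambridge University Press, 1987.

\bibitem{Ge} D. Geiger. Closed systems of functions and predicates. \emph{Pacific J. Math.}, 27:95--100, 1968.

\bibitem{Gu} H.P. Gumm. Free-algebra functors from a coalgebraic perspective. arXiv:2001.08453.

\bibitem{Ha} M. Hall Jr. Coset representations in free groups. \emph{Trans. Amer. Math. Soc.}, 67:421--432, 1949.

\bibitem{HM} D. Hobby and R. McKenzie. \emph{The structure of finite algebras}, volume 76 of \emph{Contemporary Mathematics}. American Mathematical Society, 1988.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar, and S. Shelah. The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph. \emph{J. London Math. Soc. (2)}, 48:204--218, 1993.

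\bibitem{IS} T. Irwin and S. Solecki. Projective Fra\"iss\'e limits and the pseudo-arc. \emph{Trans. Amer. Math. Soc.}, 358:3077--3096, 2006.

\bibitem{KKV} K.A. Kearnes, E.W. Kiss, and M.A. Valeriote. Minimal sets and varieties. \emph{Trans. Amer. Math. Soc.}, 350:1--41, 1998.

\bibitem{KR} A.S. Kechris and C. Rosendal. Turbulence, amalgamation, and generic automorphisms of homogeneous structures. \emph{Proc. Lond. Math. Soc. (3)}, 94:302--350, 2007.

\bibitem{Kw} A. Kwiatkowska. The group of homeomorphisms of the Cantor set has ample generics. \emph{Bull. Lond. Math. Soc.}, 44:1132--1146, 2012.

\bibitem{MaRo} A. Macintyre and J.G. Rosenstein. $\aleph_0$-categoricity for rings without nilpotent elements and for Boolean structures. \emph{J. Algebra}, 43:129--154, 1976.

\bibitem{MR1} P. Mayr and N. Ru\v{s}kuc. Filtered Boolean powers of finite simple non-abelian Mal'cev algebras. arXiv:2404.17322.

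\bibitem{MR2} P. Mayr and N. Ru\v{s}kuc. Ample generics in automorphism groups of Boolean powers of simple Mal'cev algebras. arXiv:2509.20121.

\bibitem{Se} J.-P. Serre. \emph{Trees}. Springer, Berlin, 1980.

\bibitem{Tr} J.K. Truss. Infinite permutation groups. II. Subgroups of small index. \emph{J. Algebra}, 120:494--515, 1989.

\end{thebibliography}
\end{document}
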